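\documentclass[11pt,a4paper]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\KR}{\textnormal{\textsc{Kempe Reachability}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\gAND}{\mathrm{AND}}
\newcommand{\gOR}{\mathrm{OR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bfseries A Short Proof That Kempe Reachability Is
$\mathsf{PSPACE}$-Complete on Line Graphs\par}
\vspace{0.75em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A \emph{Kempe change} swaps two colors of a properly colored graph on a component of the subgraph that these colors induce.
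\KR{} is the problem of deciding whether such changes lead from one given $k$-coloring to another.
On a line graph, this is a question about the edge-colorings of the underlying graph.
Hoang recently proved that, for each fixed $k\geq3$, the problem is $\PSPACE$-complete on line graphs of connected simple $k$-regular graphs, and therefore on connected $(2k-2)$-regular claw-free graphs.
We give a much shorter proof.
We encode constraint logic in the \emph{vertex} colorings of a graph in which, for any two colors, the bichromatic cycles are disjoint.
One substitution, which puts a copy of $K_{k,k}$ in place of each edge, then produces a simple $k$-regular graph whose edge-Kempe chains reproduce the original Kempe chains.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a reconfiguration problem, we are given two solutions of a combinatorial problem and must decide whether a prescribed kind of move can turn the first into the second; see~\cite{Heuvel,Nishimura} for surveys.
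For graph colorings, a classical move is the \emph{Kempe change}: choose two colors, and swap them on one component of the subgraph that they induce.
The resulting problem for proper $k$-colorings is \KR{}.
A Kempe change in the line graph $L(G)$ is an \emph{edge-Kempe change} in $G$.
If $G$ is $k$-regular and its edges are properly colored with $k$ colors, such a change swaps the colors along one bichromatic cycle.

Bonamy et al.~\cite{Bonamy2020} proved that \KR{} is $\PSPACE$-complete on general graphs for each fixed $k\geq3$.
In contrast, on connected graphs of maximum degree at most $k$ the answer is always yes, except for the triangular prism with $k=3$~\cite{Bonamy2019,Feghali,Mohar}.
For edge-colorings, Mohar~\cite{Mohar} asked which cubic bipartite graphs have all their $3$-edge-colorings equivalent, and belcastro and Haas~\cite{belcastro} constructed such graphs with exponentially many equivalence classes.
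The complexity of the edge version was determined by Hoang~\cite{Hoang}, whose theorem we reprove in Section~\ref{sec:closing}.

\begin{theorem}[Hoang~\cite{Hoang}]\label{thm:main}
Fix an integer $k\geq3$.
Each of the following problems is $\PSPACE$-complete:
\begin{enumerate}[(a)]
\item given a connected simple $k$-regular graph and two of its proper $k$-edge-colorings, decide whether edge-Kempe changes transform one into the other;
\item \KR{} with $k$ colors on line graphs of connected simple $k$-regular graphs;
\item \KR{} with $k$ colors on connected $(2k-2)$-regular claw-free graphs.
\end{enumerate}
\end{theorem}

The proof in~\cite{Hoang}, the only earlier one that we know, encodes the nondeterministic constraint logic of Hearn and Demaine~\cite{HD} directly in edge-colorings.
It first passes to protected $\gOR$ vertices, and then assembles gates and wires from the inverting components of Holyer~\cite{Holyer} and of Leven and Galil~\cite{LG}.
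It traces Kempe paths through these components for three colors and lifts the paths to $k$ colors.
Two more constructions remove dangling edges and parallel edges.
We need none of these steps, because we build the logic with vertex colorings and turn to edge-colorings only at the end.

The idea behind this last passage is as follows.
Given a graph $H$, represent each vertex $v$ by a closed curve that carries the color of $v$, and let the curves of $u$ and $v$ pass through a common copy of $K_{k,k}$ whenever $uv$ is an edge.
An edge-Kempe chain follows one curve until it meets a curve of its other color, and there it crosses over.
It therefore walks around the outline of a Kempe chain of $H$.
A tree has a single outline, so for a tree the two kinds of Kempe change agree.
A cycle has two outlines, and swapping only one of them would destroy the representation.
However, a cycle with one twisted edge has a single outline, like a M\"obius band.
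So we need hard vertex-coloring instances in which the bichromatic cycles of each color pair are disjoint and pass through one twisted edge each.
The theorem of~\cite{Bonamy2020} does not promise this, but such instances are easy to construct from gates with at most ten vertices.

Section~\ref{sec:prelim} prepares the constraint-logic source $X$.
Section~\ref{sec:construction} builds $H$ and shows that its Kempe changes project to legal moves of $X$, and Section~\ref{sec:simulation} proves the converse.
Section~\ref{sec:closing} locates the bichromatic cycles of $H$ and converts $H$ into a $k$-regular graph $G$.
The only outside results used are the hardness of constraint logic and Savitch's theorem.

Several ingredients come from earlier work.
From Hoang~\cite{Hoang} we take the labeling of the source by three matchings, obtained by subdividing edges, and the argument that one Kempe change reverses only a matching.
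Complete bipartite blocks also appear there, as a means of removing parallel edges.
Our subdivision vertices realize the neutral edge state of Osawa et al.~\cite{Osawa}, and our simulation follows their scheme of internally connected gadgets.
Restricting colors by adjacency to a rigid subgraph (see, for example,~\cite{BC}) and adding colors by universal vertices are standard devices.
Reading edge-colorings as colorings of closed curves goes back to Penrose~\cite{Penrose}; see also Kauffman, Silver, and Williams~\cite{KSW}.
Finally, our outlines are the face boundaries of an embedding with twisted edges~\cite{MT}, although the proof uses no topology.

\section{Preliminaries}\label{sec:prelim}

We fix our notation for colorings in Section~\ref{sec:colorings} and put constraint logic into a convenient form in Section~\ref{sec:source}.

\subsection{Colorings and Kempe Changes}\label{sec:colorings}

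Graphs are finite, simple and nonempty, and $k\geq3$ is fixed.
By a \emph{coloring} we mean a proper vertex coloring with colors from $\{0,\dots,k-1\}$.
Given a coloring $c$ of $H$ and a pair $P$ of distinct colors, let $H_P$ be the subgraph induced by the vertices with a color in $P$.
The vertex sets of its components are the \emph{Kempe chains} of $c$ for $P$, and a Kempe change swaps the two colors on one of them.
We write $c\sim c'$ when zero or more Kempe changes lead from $c$ to $c'$.

An \emph{edge-coloring} of $G$ is a coloring of $L(G)$.
Its Kempe chains, the \emph{edge-Kempe chains}, are the edge sets of the components formed in $G$ by the edges with a color in $P$.
Thus, the notation $\sim$ and the following folklore lemma apply to edge-colorings as well.
We say that two colorings \emph{differ by an exchange} if one arises from the other by swapping two colors on some set of vertices.

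\begin{lemma}\label{lem:exchange}
If two colorings $c,c'$ differ by an exchange, or by a permutation of the colors, then $c\sim c'$.
\end{lemma}

\begin{proof}
Let $P$ be the swapped pair and $S$ the set of recolored vertices.
An edge of $H_P$ with exactly one end in $S$ would be monochromatic under $c'$.
So $S$ is a union of Kempe chains, which can be swapped in turn.
A permutation of the colors is a product of exchanges.
\end{proof}

\subsection{The Source Problem}\label{sec:source}

An \emph{$\gAND/\gOR$ constraint graph} is a cubic graph with edge weights such that the weights at each vertex are either $1,1,2$ (an $\gAND$ vertex) or $2,2,2$ (an $\gOR$ vertex).
An orientation is \emph{legal} if each vertex receives total weight at least $2$.
We write $x\sim y$ if the legal orientation $x$ can be turned into $y$ by reversing one edge at a time, with all intermediate orientations legal.

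\begin{proposition}[Hearn and Demaine~\cite{HD}]\label{prop:ncl}
Given an $\gAND/\gOR$ constraint graph and legal orientations $x,y$, it is $\PSPACE$-complete to decide whether $x\sim y$.
\end{proposition}

We replace the weights by labels and clauses.
Labels, gate indices and the colors $0,1,2$ are treated as elements of $\mathbb Z_3$.

\begin{definition}\label{def:source}
A \emph{source graph} is a graph $X$ whose edges have labels in $\mathbb Z_3$, and in which each vertex is of one of three kinds:
\begin{itemize}
\item an \emph{$\gOR$ vertex} has three edges, labeled $0,1,2$, and the \emph{clause} $\{0,1,2\}$;
\item an \emph{$\gAND$ vertex} has three edges, labeled $0,1,2$, and the clauses $\{0,1\}$ and $\{1,2\}$;
\item a \emph{relay} has two edges, labeled $i$ and $i+1$ for some $i$, and the clause $\{i,i+1\}$.
\end{itemize}
An orientation is \emph{legal} if each clause of each vertex contains the label of an edge entering that vertex.
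The relation $\sim$ is defined as before.
\end{definition}

\begin{lemma}\label{lem:source}
Deciding whether $x\sim y$ is $\PSPACE$-hard for source graphs.
\end{lemma}

\begin{proof}
We label the edge ends of a constraint graph and subdivide the edges whose ends disagree.
At each vertex, label the three ends $0,1,2$, giving the label $1$ to the edge of weight $2$ at an $\gAND$ vertex.
The clauses then express exactly the weight condition.
An edge with equal labels at its ends takes that label.
Any other edge $uv$ is subdivided by a relay $m$, and each half takes the label of its old end.
It remains to check that one subdivision preserves reachability, when the path $umv$ is directed as $uv$ was.
\begin{itemize}
\item[($\Rightarrow$)] A legal reversal of $u\to v$ is imitated by reversing $m\to v$ and then $u\to m$.
In between, $u$ is in its old state, $v$ is in its new state, and both edges enter $m$.
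A reversal of $v\to u$ is symmetric.
\item[($\Leftarrow$)] Given any legal orientation of the subdivided graph, let $uv$ enter $v$ exactly when $mv$ does.
If $um$ enters $u$, then $mv$ must enter $m$, so $uv$ enters $u$.
Hence, neither $u$ nor $v$ loses an incoming edge, and the result is legal.
This map recovers the two given orientations, and one reversal changes its value on at most one edge.\qedhere
\end{itemize}
\end{proof}

\section{The Network and Its Projection}\label{sec:construction}

We now encode the legal orientations of a source graph $X$ by vertex colorings.
Section~\ref{sec:gates} describes one gate for each source vertex, Section~\ref{sec:network} joins the gates, and Section~\ref{sec:projection} examines the effect of a Kempe change.

\subsection{The Gates}\label{sec:gates}

A gate records the direction of each incident source edge in the color of one vertex; see Figure~\ref{fig:gates}.

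\begin{definition}\label{def:gate}
The \emph{gate} of a source vertex $z$ contains a triangle $f_0f_1f_2$, called its \emph{frame}, and, for each label $i$ at $z$, a \emph{port} $p_i$ adjacent to $f_i$.
It also contains the following \emph{inner vertices}:
\begin{itemize}
\item for each clause of the form $\{i,i+1\}$, a vertex $q_i$ adjacent to $p_i$, $f_{i+1}$ and $p_{i+1}$;
\item for the clause $\{0,1,2\}$, a vertex $r$ and vertices $q_0,q_1,q_2$, with $q_i$ adjacent to $p_i$, $f_{i+1}$ and~$r$.
\end{itemize}
A \emph{gate coloring} is a coloring of the gate with the colors $0,1,2$ in which each $f_i$ has color $i$.
The port $p_i$ is \emph{inward} if its color is $i+1$, and \emph{outward} if its color is $i+2$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  vx/.style={circle,draw,fill=white,minimum size=5.4mm,inner sep=0pt,font=\footnotesize},
  pt/.style={vx,fill=black!15},
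  fr/.style={line width=1.5pt}]
\begin{scope}
\node[pt] (ap0) at (0,1.8) {$p_0$};
\node[vx] (aq0) at (1.4,1.8) {$q_0$};
\node[pt] (ap1) at (2.8,1.8) {$p_1$};
\node[vx] (aq1) at (4.2,1.8) {$q_1$};
\node[pt] (ap2) at (5.6,1.8) {$p_2$};
\node[vx] (af0) at (0,-1.5) {$f_0$};
\node[vx] (af1) at (2.1,0) {$f_1$};
\node[vx] (af2) at (4.9,-1.5) {$f_2$};
\draw (ap0)--(aq0) (aq0)--(ap1) (ap1)--(aq1) (aq1)--(ap2);
\draw (ap0)--(af0) (aq0)--(af1) (ap1)--(af1) (aq1)--(af2) (ap2)--(af2);
\draw[fr] (af0)--(af1) (af1)--(af2) (af2)--(af0);
\node at (2.8,-2.4) {\small (a) $\gAND$ gate};
\end{scope}
\begin{scope}[xshift=10.5cm]
\node[vx] (r) at (0,0) {$r$};
\node[vx] (f0) at (90:3.1) {$f_0$};
\node[vx] (f1) at (210:3.1) {$f_1$};
\node[vx] (f2) at (330:3.1) {$f_2$};
\node[vx] (q0) at (210:1.25) {$q_0$};
\node[vx] (q1) at (330:1.25) {$q_1$};
\node[vx] (q2) at (90:1.25) {$q_2$};
\node[pt] (p0) at (150:1.05) {$p_0$};
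\node[pt] (p1) at (270:1.05) {$p_1$};
\node[pt] (p2) at (30:1.05) {$p_2$};
\draw (r)--(q0) (r)--(q1) (r)--(q2);
\draw (q0)--(f1) (q1)--(f2) (q2)--(f0);
\draw (q0)--(p0) (q1)--(p1) (q2)--(p2);
\draw (p0)--(f0) (p1)--(f1) (p2)--(f2);
\draw[fr] (f0)--(f1) (f1)--(f2) (f2)--(f0);
\node at (0,-2.4) {\small (b) $\gOR$ gate};
\end{scope}
\end{tikzpicture}
\caption{The gates, with shaded ports and thick frames.
Up to a cyclic shift of the indices, the gate of a relay is the $\gAND$ gate without $q_1$ and $p_2$.}
\label{fig:gates}
\end{figure}

\begin{lemma}\label{lem:gate}
Every gate has the following properties.
\begin{enumerate}[(a)]
\item A choice of inward and outward ports extends to a gate coloring if and only if each clause contains the index of an inward port.
\item Any two extensions of the same choice are joined by a sequence of such extensions in which consecutive members differ by an exchange.
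\item If $p_i$ is outward in a gate coloring, then its Kempe chain for $\{i+1,i+2\}$ within the gate contains no frame vertex and no other port.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), we list the extensions.
For a clause $\{i,i+1\}$, the neighbors $f_{i+1}$, $p_i$ and $p_{i+1}$ of $q_i$ have colors in $\{i+1\}$, $\{i+1,i+2\}$ and $\{i+2,i\}$, respectively.
They use three colors if both ports are outward, and exactly two otherwise.
So for an $\gAND$ vertex or a relay, an extension exists precisely when the clauses hold, and it is unique.

In the $\gOR$ gate, $q_i$ has color $i$ or $i+2$.
An inward $p_i$ allows both colors, and an outward $p_i$ forces the color $i$.
Two of the eight possibilities for $q_0q_1q_2$, namely $012$ and $201$, leave no color for $r$.
The other six are:
\begin{equation}\label{eq:six}
\begin{array}{c|cccccc}
\text{column}&1&2&3&4&5&6\\\hline
q_0q_1q_2&011&001&002&202&212&211\\
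r&2&2&1&1&0&0
\end{array}
\end{equation}
Cyclically consecutive columns differ by an exchange.
An outward $p_0$ allows the columns $1,2,3$, an outward $p_2$ allows $3,4,5$, and an outward $p_1$ allows $5,6,1$.
With zero, one, two or three outward ports, we are thus left with all columns, three consecutive columns, one column or none, respectively.
This proves (a) and (b).

For (c), let $p_i$ be outward.
Then $f_i$ has color $i$, and so does $q_i$ if it exists.
The port $p_i$ has a further neighbor only if $\{i-1,i\}$ is a clause, and that neighbor is $q_{i-1}$.
In this case $p_{i-1}$ is inward by (a), so the other two neighbors $p_{i-1}$ and $f_i$ of $q_{i-1}$ both have color $i$.
The chain is therefore $\{p_i\}$ or $\{p_i,q_{i-1}\}$.
\end{proof}

\subsection{The Network}\label{sec:network}

We join the ports along the source edges, and we chain the frames so that they are all colored alike.
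A superscript indicates the gate to which a vertex belongs.

\begin{definition}\label{def:network}
Fix any linear order of $V(X)$.
The \emph{network} $H$ is the disjoint union of all gates, together with
\begin{itemize}
\item a \emph{wire}, which is the single edge $p^u_ip^v_i$, for each source edge $uv$ with label $i$;
\item the edges $f^z_1f^{z'}_0$, $f^z_2f^{z'}_0$ and $f^z_2f^{z'}_1$ whenever $z'$ is the successor of $z$;
\item $k-3$ \emph{apex vertices}, numbered $3,\dots,k-1$, each adjacent to all other vertices of $H$.
\end{itemize}
\end{definition}

The network is connected and has minimum degree at least two.
Call a coloring of $H$ \emph{normal} if each apex has its number as its color and each $f^z_i$ has color $i$.
The normal colorings arise by choosing a gate coloring for each gate so that every wire has one inward and one outward end.

Every coloring $c$ of $H$ becomes normal under exactly one permutation of the colors.
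Indeed, the apexes and the first frame form a $k$-clique, which determines the permutation.
Once the frame of $z$ is colored correctly, the edges to the next frame force the colors $0,1,2$ on $f^{z'}_0,f^{z'}_1,f^{z'}_2$ in turn.
The \emph{projection} $x_c$ is the orientation of $X$ that directs each edge toward the end whose port is inward in this normal coloring.
By Lemma~\ref{lem:gate}(a), $x_c$ is legal, and every legal orientation is the projection of a normal coloring, which can be found gate by gate.

\subsection{Projecting a Kempe Change}\label{sec:projection}

A Kempe chain of $H$ may run through many gates, but swapping it affects the source edges of only one label.

\begin{lemma}\label{lem:projection}
If $c\sim c'$ in $H$, then $x_c\sim x_{c'}$.
\end{lemma}

\begin{proof}
We show that a single Kempe change, with pair $P$, reverses a matching.
After applying one permutation to both colorings, we may assume that $c$ is normal.
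If $P$ contains the color of an apex, then $H_P$ is connected, so the change only permutes the colors and $x_{c'}=x_c$.

Otherwise $P=\{i+1,i+2\}$ for some $i\in\mathbb Z_3$.
By swapping the colors of $P$ everywhere in $c'$ if necessary, we make $c'$ normal as well.
The colorings $c$ and $c'$ give the color $i$ to the same vertices.
A port $p_j$ with $j\neq i$ has two possible colors, one of which is $i$, so it has the same color under $c$ and $c'$.
Hence, $x_c$ and $x_{c'}$ differ only on edges with label $i$, which form a matching.
Reverse these edges in any order.
At every moment, each vertex sees its edges as in $x_c$ or as in $x_{c'}$, so the orientation stays legal.
\end{proof}

\section{Simulating the Source}\label{sec:simulation}

For the converse of Lemma~\ref{lem:projection}, we use parts (b) and (c) of Lemma~\ref{lem:gate}.
The first lets us rearrange the inside of a gate, and the second lets us turn an outward port inward.

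\begin{lemma}\label{lem:simulation}
If $c,c'$ are colorings of $H$ with $x_c\sim x_{c'}$, then $c\sim c'$.
\end{lemma}

\begin{proof}
We first treat equal projections and then a single reversal.
Suppose that $x_c=x_{c'}$.
By Lemma~\ref{lem:exchange}, we may take both colorings to be normal, so they differ only on inner vertices.
An inner vertex has no neighbors outside its gate except the apexes.
We can therefore apply Lemma~\ref{lem:gate}(b) to one gate after another, and Lemma~\ref{lem:exchange} gives $c\sim c'$.

It now suffices to find, for legal orientations $x,y$ that differ in one edge, \emph{some} pair of equivalent colorings with these projections.
Let the edge be $uv$, with label $i$, leaving $u$ in $x$ and leaving $v$ in $y$.
Take a gate coloring at $u$ that agrees with $x$.
By Lemma~\ref{lem:gate}(c), swapping $i+1$ and $i+2$ on the chain of $p^u_i$ in this gate yields a gate coloring that agrees with $y$.
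In the same way, take a gate coloring at $v$ that agrees with $y$, and obtain one that agrees with $x$.
At each other gate, choose one gate coloring, to be used for both $x$ and $y$.
These choices assemble into normal colorings with projections $x$ and $y$.
They differ by an exchange of $i+1$ and $i+2$, so Lemma~\ref{lem:exchange} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:closing}

Reachability in $X$ has now been translated into Kempe reachability in $H$, and it remains to pass to edge-colorings.
Section~\ref{sec:cycles} selects the edges to be twisted, Section~\ref{sec:blocks} builds the regular graph, and Section~\ref{sec:main} puts the reduction together.

\subsection{Bichromatic Cycles}\label{sec:cycles}

The following property is what the passage to edge-colorings requires.

\begin{definition}\label{def:twist}
A set $T\subseteq E(H)$ is a \emph{twist set} of a graph $H$ if, for every coloring and every color pair $P$, the cycles of $H_P$ are pairwise vertex-disjoint and each has exactly one edge in $T$.
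\end{definition}

\begin{lemma}\label{lem:twist}
The frame edges $f^z_if^z_j$ form a twist set of the network $H$.
\end{lemma}

\begin{proof}
We confine the cycles of $H_P$ to single gates and then inspect the gates.
We may assume that the coloring $c$ is normal.
If $P$ contains the color of an apex, then $H_P$ is a star.
So let $P=\{i+1,i+2\}$ with $i\in\mathbb Z_3$.

A wire lies in $H_P$ only if its label is $i$.
By Lemma~\ref{lem:gate}(c), it is then the only edge of $H_P$ that leaves the chain of its outward port in that port's gate.
So no wire lies on a cycle of $H_P$.
Without the wires, the gates are arranged in a row, and exactly one edge of $H_P$ joins each gate to the next.
Thus, every cycle of $H_P$ lies inside a gate.

It remains to show that a gate contains at most one cycle of $H_P$, and that such a cycle has exactly one frame edge.
Each row of the following table names vertices and edges that are absent from $H_P$, and the only cycle of the gate that survives their deletion (see Figure~\ref{fig:gates}).
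\[
\begin{array}{llll}
\text{gate}&\text{case}&\text{absent from }H_P&\text{surviving cycle}\\\hline
\gAND&i=0&f_0,\ q_0p_1,\ q_1p_2&f_1\,p_1\,q_1\,f_2\\
\gAND&i=1&f_1,\ q_1p_2&f_0\,p_0\,q_0\,p_1\,q_1\,f_2\\
\gAND&i=2&f_2,\ q_0p_1&f_0\,p_0\,q_0\,f_1\\
\gOR&i=0,\ c(r)=0&f_0,\ r&f_1\,p_1\,q_1\,f_2\\
\gOR&i=0,\ c(r)=1&f_0,\ q_1&f_1\,q_0\,r\,q_2\,p_2\,f_2\\
\gOR&i=0,\ c(r)=2&f_0,\ q_0,\ p_2&f_1\,p_1\,q_1\,f_2
\end{array}
\]
In the $\gAND$ gate, both ends of $q_jp_{j+1}$ are adjacent to $f_{j+1}$, so this edge is absent unless $i=j+1$.
After a cyclic shift of indices and colors, the same rows cover the gate of a relay, which is a subgraph of the $\gAND$ gate.
The $\gOR$ gate is invariant under such shifts, so there we may take $i=0$.
By~\eqref{eq:six}, $c(r)=1$ implies $c(q_1)=0$.
Likewise, $c(r)=2$ implies $c(q_0)=0$ and $c(q_2)=1$, and the latter forces $c(p_2)=0$.
This justifies the table, and each listed cycle has exactly one frame edge.
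\end{proof}

\subsection{From Vertex Colorings to Edge-Colorings}\label{sec:blocks}

In this subsection, $H$ is any connected graph of minimum degree at least two, and $T$ is a twist set of $H$.
The closed curves of the introduction are the cycles $C_v$ below.

\begin{definition}\label{def:blocks}
For each edge $e=uv$ of $H$, take a copy $B_e$ of $K_{k,k}$ and choose a path $t_{e,u}\,s_e\,t_{e,v}$ in it.
Direct its two edges, and call the resulting \emph{arcs} $a_{e,u}$ and $a_{e,v}$, respectively:
\[
t_{e,u}\to s_e\to t_{e,v}\quad\text{if }e\notin T,
\qquad\qquad
t_{e,u}\leftarrow s_e\to t_{e,v}\quad\text{if }e\in T.
\]
Here it does not matter which end of $e$ is called $u$.
For each vertex $v$ of $H$, arrange the arcs $a_{e,v}$ with $e\ni v$ in any cyclic order, and join the head of each to the tail of the next by a new edge, a \emph{link of $v$}.
These arcs and links form a directed cycle $C_v$.
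The graph $G$ is obtained by deleting all arcs $a_{e,v}$, and what remains of $B_e$ is the \emph{block} of $e$ (Figure~\ref{fig:block}).
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  vx/.style={circle,draw,fill=white,minimum size=7mm,inner sep=0pt,font=\footnotesize},
  lk/.style={->,line width=1.1pt},
  ar/.style={->,dashed}]
\begin{scope}
\fill[black!10,rounded corners] (-1.5,-0.6) rectangle (1.5,2.1);
\node[vx] (s) at (0,1.5) {$s_e$};
\node[vx] (tu) at (-0.9,0) {$t_{e,u}$};
\node[vx] (tv) at (0.9,0) {$t_{e,v}$};
\draw[ar] (tu)--(s);
\draw[ar] (s)--(tv);
\draw[lk] (-2.6,0)--(tu);
\draw[lk] (s)--(-2.6,1.5);
\draw[lk] (2.6,1.5)--(s);
\draw[lk] (tv)--(2.6,0);
\node at (-2.2,0.75) {$C_u$};
\node at (2.2,0.75) {$C_v$};
\node at (0,-1.1) {\small (a) $e\notin T$};
\end{scope}
\begin{scope}[xshift=7cm]
\fill[black!10,rounded corners] (-1.5,-0.6) rectangle (1.5,2.1);
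\node[vx] (s2) at (0,1.5) {$s_e$};
\node[vx] (tu2) at (-0.9,0) {$t_{e,u}$};
\node[vx] (tv2) at (0.9,0) {$t_{e,v}$};
\draw[ar] (s2)--(tu2);
\draw[ar] (s2)--(tv2);
\draw[lk] (tu2)--(-2.6,0);
\draw[lk] (-2.6,1.5)--(s2);
\draw[lk] (2.6,1.5)--(s2);
\draw[lk] (tv2)--(2.6,0);
\node at (-2.2,0.75) {$C_u$};
\node at (2.2,0.75) {$C_v$};
\node at (0,-1.1) {\small (b) $e\in T$};
\end{scope}
\end{tikzpicture}
\caption{The block of $e=uv$ (shaded) and its four links.
The dashed arcs are deleted, and the rest of $K_{k,k}$ is not drawn.
Arrows show the directions of $C_u$ and $C_v$; the graph $G$ itself is undirected.}
\label{fig:block}
\end{figure}

The graph $G$ is $k$-regular, since each end of a deleted arc receives a link in its place.
It is simple: every link joins two different blocks, all links between the blocks of $e$ and $e'$ belong to the unique common end of $e$ and $e'$, and the links of one vertex are pairwise disjoint.
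It is connected, because $H$ is connected and $K_{k,k}$ stays connected when two edges are deleted.

An edge-coloring of $G$ \emph{represents} a coloring $c$ of $H$ if, for each $v$, all links of $v$ have the color $c(v)$.
To obtain one, fix an edge-coloring of each $B_e$ once and for all, say by the addition table of $\mathbb Z_k$.
For $e=uv$, the two arcs have different colors and $c(u)\neq c(v)$.
So we can permute the colors in $B_e$ to give $a_{e,u}$ the color $c(u)$ and $a_{e,v}$ the color $c(v)$.
Do this for every $e$, and give the links of each $v$ the color $c(v)$.
The result is proper, since at each vertex a link has the color of the arc that it replaces.
We call any edge-coloring obtained in this way a \emph{lift} of $c$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:chains}
Let $\varphi$ represent $c$, and let $K$ be a Kempe chain of $c$ for a pair $P$.
Then the links of the vertices in $K$ are exactly the links on one edge-Kempe chain of $\varphi$ for $P$.
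\end{lemma}

\begin{proof}
We determine how the chains cross a block and then merge the cycles $C_v$ one edge at a time.
Each vertex of $G$ meets one edge of each color, so the edge-Kempe chains for $P$ are cycles.
Consider the block of $e=uv$.
If $c(u)\in P$ and $c(v)\notin P$, then a chain that enters by one link of $u$ must leave by the other, just as $C_u$ does.
If $\{c(u),c(v)\}=P$, then the two links at $s_e$ are consecutive on a chain, and so a chain that enters at $t_{e,u}$ must leave at $t_{e,v}$.

Take disjoint copies of the directed cycles $C_v$ for the vertices $v$ of $H_P$.
To \emph{splice} an edge $e=uv$ of $H_P$, delete $a_{e,u}$ and $a_{e,v}$, join the two copies of $s_e$, and join $t_{e,u}$ to $t_{e,v}$.
By the previous paragraph, once all edges of $H_P$ are spliced, in any order, two links lie on the same cycle exactly when they lie on the same chain of $\varphi$.
We use three facts about a splice.
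\begin{enumerate}[(i)]
\item If the two arcs lie on different cycles, then these cycles merge into one.
\item If, moreover, both cycles are directed and $e\notin T$, then the merged cycle is directed, with all remaining arcs keeping their directions.
Indeed, the tail of each deleted arc is joined to the head of the other.
\item If $e\in T$ and both arcs lie on one directed cycle, then the result is again one cycle.
Indeed, deleting the arcs leaves two paths, each running from the head of one arc to the tail of the other, and the splice joins head to head and tail to tail.
\end{enumerate}

We first treat the cycles of $H_P$, which do not interfere with each other because they are vertex-disjoint.
The edges of such a cycle outside $T$ form a path through all its vertices.
By (ii), splicing them merges the corresponding cycles $C_v$ into one directed cycle.
By (iii), we still have one cycle after splicing the edge in $T$.
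At this point, there is one cycle for each component of the spanning subgraph of $H_P$ formed by the spliced edges.
Every remaining edge is a bridge of $H_P$, so it joins two such components, and by (i) splicing it preserves this property.
In the end, there is one cycle for each component of $H_P$, and it contains exactly the links of that component.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $\varphi$ and $\varphi'$ be lifts of colorings $c$ and $c'$ of $H$.
Then $c\sim c'$ if and only if $\varphi\sim\varphi'$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:exchange} in one direction and Lemma~\ref{lem:chains} in the other.
\begin{itemize}
\item[($\Rightarrow$)] Two lifts of the same coloring $c$ differ on the block of each edge $uv$ by a permutation of the colors other than $c(u)$ and $c(v)$.
Swapping two such colors in one block turns a lift of $c$ into a lift of $c$.
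So all lifts of $c$ are equivalent by Lemma~\ref{lem:exchange}.

Now let $c'$ arise from $c$ by swapping a pair $P$ on a Kempe chain $K$.
In $\varphi$, swap $P$ on the links of the vertices in $K$ and throughout the block of every edge with an end in $K$.
If such an edge has an end outside $K$, then the color of that end is not in $P$.
The result is therefore a lift of $c'$, and it differs from $\varphi$ by an exchange.
\item[($\Leftarrow$)] Apply an edge-Kempe change to any edge-coloring that represents a coloring $d$ of $H$.
If the chain contains no link, then the result still represents $d$.
Otherwise, by Lemma~\ref{lem:chains}, the result represents a coloring obtained from $d$ by one Kempe change.
By induction, $\varphi'$ represents a coloring equivalent to $c$.
Since the links determine the represented coloring, this coloring is $c'$.\qedhere
\end{itemize}
\end{proof}

\subsection{The Main Result}\label{sec:main}

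We now compose the two constructions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A nondeterministic algorithm can guess Kempe changes one by one while storing only the current coloring.
Since $\mathsf{NPSPACE}=\PSPACE$ by Savitch's theorem~\cite{Savitch}, all three problems lie in $\PSPACE$.

For hardness, let $X$ be a source graph with legal orientations $x,y$.
Build the network $H$ and colorings $c,c'$ with projections $x,y$.
Using the twist set of Lemma~\ref{lem:twist}, build the connected simple $k$-regular graph $G$ and lifts $\varphi,\varphi'$ of $c,c'$.
The network has at most $10|V(X)|+k-3$ vertices, $G$ has $2k|E(H)|$ vertices, and all these steps take polynomial time.
By Lemmas~\ref{lem:projection} and~\ref{lem:simulation} and Proposition~\ref{prop:transfer},
\[
x\sim y\quad\Longleftrightarrow\quad c\sim c'\quad\Longleftrightarrow\quad\varphi\sim\varphi'.
\]
With Lemma~\ref{lem:source}, this proves (a).
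Regarding $\varphi$ and $\varphi'$ as colorings of $L(G)$ proves (b).
Finally, $L(G)$ is connected, and each of its neighborhoods is the union of two disjoint cliques of order $k-1$.
So $L(G)$ is $(2k-2)$-regular and claw-free, which proves (c).
\end{proof}

\subsection{Concluding Remarks}\label{sec:conclusion}

Proposition~\ref{prop:transfer} makes no reference to constraint logic.
It turns any instance of \KR{} on a connected graph with minimum degree at least two and a given twist set into an equivalent edge-coloring instance on a $k$-regular graph.

Two questions raised in~\cite{Hoang} are not settled by our argument.
Our line graphs also have degree $2k-2$, so we obtain nothing for claw-free graphs whose maximum degree lies between $k+1$ and $2k-3$.
Moreover, our graphs $G$ need not be bipartite, so the reduction does not determine the complexity of the problem on cubic bipartite graphs.

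\end{document}
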